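# How small a change can cross-predictions detect in a noisy chaotic time series?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn Schreiber's informal cross-prediction test for stationarity into a test with a guaranteed false alarm probability and the best possible resolution exponent. Consider a scalar signal from a hyperbolic attractor on a surface, recorded with bounded measurement noise of small but fixed amplitude. The smallest deformation of smoothness $s$ that can always be detected in two segments of length $l$ has size $l^{-2s/(4s+D)+o(1)}$. Here $D$ is the Rényi dimension $D_q$ selected by $(1-q)D_q=2sq$. One test reaches this limit for all such attractors and all $s>0$, given only a bound on the noise. On digitised data, cross-predictions with a fixed embedding dimension resolve at best a power of $1/\log l$.

---

A long recording from a nonlinear system may change in ways that leave its entropy, Lyapunov exponents and dimensions intact. A slight deformation of the reconstructed attractor is an example. If it is much smaller than the measurement noise, no phase portrait will show it. In this letter we determine how small such a change may be before every method fails, and we give a test that works down to that limit.

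Schreiber [1] proposed to compare segments of a series directly, by predicting one from another with a locally constant model. He gave neither a significance level nor a bound on the sensitivity. Related methods compare distributions of delay vectors or the timing of near neighbours [2]. More recent work supplies guarantees for kernel comparisons of stationary distributions [3] and for changes in the invariant density of noisy interval maps [4]. For regression on exactly known, regularly distributed covariates in $d$ dimensions, the optimal detection rate is Ingster's $l^{-2s/(4s+d)}$ [5]. That theory does not apply here, because our covariates are hidden by noise and have a multifractal distribution. Closest to our setting are Lalley and Nobel [6], who proved that small bounded noise can be removed consistently by matching long windows. We know of no earlier optimal detection rate for a strange attractor in measurement noise.

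We borrow the matching of two-sided windows from noise reduction [6,7]. The neighbourhood radius stays above the noise level, and resolution comes from the length of the window. No state is ever estimated. The main difficulty is that the resulting neighbourhoods have very different sizes and weights, which are unknown. We sort them by the block frequencies of the windows, as in the method of types [8].

Let $\Lambda$ be an infinite, topologically mixing basic set of a $C^2$ surface diffeomorphism $T$. Let $\mu$ be the Gibbs measure of a Hölder potential $-\varphi$ of pressure zero, for instance the natural measure of a hyperbolic attractor. Fix $s>0$. By $C^s$ we mean the Hölder class with $\lceil s\rceil-1$ derivatives, so that $s=1$ means Lipschitz. Let $h_0\in C^s$ be an observable whose values $h_0(T^jz)$, $j\ge1$, determine $z\in\Lambda$. This holds whenever some delay map is one-to-one. The two segments are

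$$x_j=h_1(T^jz)+\xi_j,\qquad y_j=h_2(T^jz')+\xi'_j,\qquad j=1,\dots,l .$$

The noise is i.i.d. and independent of the orbits. It has mean zero, variance $\sigma^2$, a density with finite Fisher information $I$, and amplitude at most $\delta$. We require $\delta\le\delta_0$, where $\delta_0>0$ depends only on $T$ and $h_0$ and is fixed in (F1) below.

The observables satisfy $\|h_i-h_0\|_\infty\le\delta$ and $\|h_i\|_{C^s}\le L$. The state $z$ has law $\mu_1=\mu$. The state $z'$ has a Gibbs law $\mu_2$, whose pressure-zero potential has Hölder norm at most $L$ and lies within $\omega$ of $-\varphi$ in the supremum norm. Here $L$ is any constant exceeding the norms of $h_0$ and $\varphi$. The orbits are independent or, if $\mu_2=\mu$, may be two stretches of one orbit at least $g=\lceil\log^2l\rceil$ steps apart. We call such records *admissible*. The size of the change is

$$\Delta=\|f\|_{L^2(\mu)},\qquad f=h_2-h_1 .$$

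The case $\omega=0$ is the one stressed in [1]: the reconstructed attractor changes shape while the underlying invariants do not change. Changes of the map itself are discussed near the end.

We need five facts from the theory of hyperbolic sets [9,10]. Let $\chi_+,\chi_->0$ be the local expansion and contraction rates in an adapted metric, and put

$$r_+(z,b)=e^{-\sum_{j=1}^{b}\chi_+(T^jz)},\quad r_-(z,a)=e^{-\sum_{j=1}^{a}\chi_-(T^{-j}z)},\quad W(z;a,b)=e^{-\sum_{j=-a}^{b}\varphi(T^jz)} .$$

Let $\mathcal U_\lambda(z;a,b)$ be the set of $z'\in\Lambda$ with $|h_0(T^jz)-h_0(T^jz')|\le\lambda$ for $-a\le j\le b$, $j\ne0$. We write $B(z,r)$ for a ball and $\asymp$ for equality up to bounded factors. Positive constants $c,C$ may change from line to line.

**(F1)** There is $\delta_0>0$ such that, for each $0<\lambda\le9\delta_0$ and all large $a,b$,
$$\operatorname{diam}\mathcal U_\lambda\le C\max(r_-,r_+),\qquad \mu(\mathcal U_\lambda)\asymp W .$$
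These estimates are standard for Bowen balls, which consist of the orbits staying within a small fixed distance of a given one during $[-a,b]$. By continuity $\mathcal U_\lambda$ contains such a ball. By compactness, close agreement of the signals at times $1,\dots,m_0$ forces the states at time $0$ to be close, for some $m_0$. Agreement on a longer run does the same at times $-m_0,\dots,0$, which bridges the omitted time. Hence $\mathcal U_\lambda$ lies in a Bowen ball for $[-a,b-m_0]$.

**(F2)** If $a,b$ are the least integers with $r_-\le r$ and $r_+\le r$, then $\mu(B(z,r))\asymp W(z;a,b)$. In particular $\mu$ is doubling and $\mu(B(z,r))\ge cr^C$. Both (F1) and (F2) hold uniformly for $\mu_2$, with its own potential.

**(F3)** For real $q$,
$$\int\mu(B(z,r))^{q-1}\,d\mu(z)\asymp r^{\tau(q)},\qquad\tau(q)=(q-1)D_q=-d_+-d_- ,$$
where $d_\pm$ make the pressure of $-q\varphi-d_\pm\chi_\pm$ vanish. Indeed, by (F2) the integral is comparable to the sum of $q$th powers of the masses of Markov rectangles of size $r$. The Gibbs measures of these two potentials evaluate the future and past factors of that sum. The function $\tau$ is analytic and increasing, with $\tau(0)<0=\tau(1)$.

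**(F4)** Let $s>1$, $\|f\|_{C^s}\le2L$ and $z\in\Lambda$. For small $R\ge r$ and $z'\in B(z,r)$,
$$|f(z)-f(z')|^2\le C(r/R)^2\left(\langle f^2\rangle_{B(z,R)}+R^{2s}\right),$$
where the brackets denote the $\mu$-average. This is a Markov inequality in the sense of [11]. By bounded distortion, the stable and unstable slices through $z$ each contain $\lceil s\rceil$ points whose distances are comparable to a small multiple of $R$. Their local products lie in $\Lambda\cap B(z,R/2)$ and form a nondegenerate parallelogram grid up to errors $o(R)$. The maximum modulus on this grid of a polynomial of degree less than $s$ controls its values, and $R$ times its gradient, on $B(z,R)$. The modulus therefore exceeds half that maximum on a ball which, by doubling, carries a fixed share of the mass. Now apply this to the Taylor polynomial of $f$, whose remainder is $O(R^s)$ with gradient $O(R^{s-1})$.

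**(F5)** Let $\operatorname{mix}(j)$ be the coefficient of absolute regularity: the largest total variation distance between the joint law of past and future data, $j$ steps apart, and the product of their laws. For admissible records $\operatorname{mix}(j)\le Ce^{-cj}$ uniformly. This is known for the symbol sequence of a Markov partition. Signal values at times $\le0$ and $\ge j$ can be replaced by functions of the symbols at times $\le j/3$ and $\ge2j/3$, respectively, with summed error $Ce^{-cj}$. A shift by $u$ moves the noise law by at most $C|u|$ in total variation, which gives the claim.

From now on $q$ is the unique root in $(0,1)$ of $\tau(q)+2sq=0$, and

$$D=D_q=\frac{2sq}{1-q},\qquad\kappa=\frac{2s}{4s+D}=\frac{1-q}{2-q}. \tag{1}$$

The number $D$ is known as the quantization dimension of order $2s$. The balance between mass and diameter used below also comes from quantization theory [12].

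Let us now define the test. It uses only $\delta$ and a significance level $p$. From each segment take $n=\lfloor l/4g\rfloor$ windows $\mathbf w=(w_{-g},\dots,w_g)$ with centres $4g$ apart. Call them $\mathbf x_i$ and $\mathbf y_i$. Let $k=\lceil\log\log\log l\rceil$.

For $2k+1\le a,b\le g$, replace each entry of a window by $\lfloor w_j/\delta\rfloor$. Count how often each block of length $2k+1$ occurs in positions $-a,\dots,-1$, and separately in positions $1,\dots,b$. The pair $(a,b)$ together with these two tables is a *type* $\theta$ of the window. Two windows are *neighbours* for $(a,b)$ if $|w_j-w'_j|\le5\delta$ for $-a\le j\le b$, $j\ne0$. For each type put

$$K^{(0)}(\mathbf w,\mathbf w')=\mathbf 1\{\mathbf w\text{ has type }\theta\text{ and }\mathbf w'\text{ is its neighbour}\},\qquad K^{(2)}=K^{(0)}\,(w_0-w'_0)^2 .$$

Thus $K^{(2)}$ is the squared error made in predicting a central value from a neighbour, and $K^{(0)}$ is the summand of a cross-correlation sum. For either kernel, subtract the auto terms from the cross terms:

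$$H_{ij}=K(\mathbf x_i,\mathbf y_j)+K(\mathbf y_i,\mathbf x_j)-K(\mathbf x_i,\mathbf x_j)-K(\mathbf y_i,\mathbf y_j)+(i\leftrightarrow j),$$
$$Z=\sum_{i<j}H_{ij},\qquad V=\sum_{i<j}H_{ij}^2 .$$

Let $J$ be the number of types occurring among the $2n$ windows. We reject stationarity if, for some type and one of the two kernels,

$$Z^2>(2J/p)\,V. \tag{2}$$

**Theorem 1.** *(a) For any stationary series, and segments at least $g$ steps apart, the test rejects with probability at most $p+2n\operatorname{mix}(g)$.*

*(b) Let $\eta>0$ and $p\ge l^{-o(1)}$. If $s\le1$, let $\omega>0$ be sufficiently small, independently of $l$. If $s>1$, let $\omega=0$. For large $l$, every admissible record with $\Delta\ge l^{-\kappa+\eta}$ is rejected with probability at least $1-l^{-c}$.*

*Proof.* At a cost of $2n\operatorname{mix}(g)$ in probability we may treat all windows as independent. In (b) this cost is smaller than any power of $l$, by (F5).

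For (a), condition on the unordered pairs $\{\mathbf x_i,\mathbf y_i\}$. This fixes $J$ and every $V$, and leaves the orders within the pairs independent and fair. Exchanging $\mathbf x_i$ with $\mathbf y_i$ reverses the sign of $H_{ij}$. Hence the conditional mean of $Z^2$ is $V$. Markov's inequality and a sum over the $2J$ statistics give the claim.

For (b), the symbols $\lesssim,\gtrsim,\approx$ will ignore factors $l^{C\omega+o(1)}$, uniformly over admissible records. Put

$$t=l^{-2/(2-q)},\qquad\text{so that}\qquad t^{1-q}=l^{-2\kappa},\quad t^{-q/2}=l^{1-2\kappa}. \tag{3}$$

*Choice of a type.* For each $z$, let $r(z)$ be the largest dyadic radius with $\mu(B(z,r))r^{2s}\le t$. By (F2) this product is $\asymp t$, and $l^{-C}\le r(z)\le l^{-c}$. The integers $a(z),b(z)$ which (F2) attaches to $r(z)$ are of order $\log l$. Assign to a window generated from $z$ by $h_1$ its type for $(a(z),b(z))$.

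The data are bounded, so there are at most $g^2(g+1)^{C^k}=l^{o(1)}$ possible types. Hence one assigned type $\theta$ satisfies

$$\int\pi(z)f(z)^2\,d\mu(z)\gtrsim\Delta^2, \tag{4}$$

where $\pi(z)$ is the probability that the window generated from $z$ by $h_1$ has type $\theta$. Fix $\theta$, its lengths $(a,b)$, and a state $z_*$ to which it can be assigned. Write $r=r(z_*)$ and $\mu_*=\mu(B(z_*,r))$. Then $\mu_*r^{2s}\asymp t$.

Let $G$ be the set of states from which $h_1$ or $h_2$ can generate a window of type $\theta$. If two quantised blocks coincide, the underlying values of $h_0$ differ by at most $5\delta$ along them. By (F1) their central states are within $Ce^{-ck}$ of each other. Pairing equal blocks shows that the sums defining $r_\pm$ and $W$ vary over $G$ by $O(k)+o(a+b)=o(\log l)$. So $r_\pm=r\,l^{o(1)}$ and $W=\mu_*l^{o(1)}$ throughout $G$.

Choose $r'=r\,l^{o(1)}\ge r$ which bounds the diameter of $\mathcal U_{9\delta}(z;a,b)$ for all $z\in G$. By (F1) and (F2), for $z\in G$ the sets $\mathcal U_\delta(z;a,b)$, $B(z,r)$ and $B(z,2r')$ all have mass $\approx\mu_*$ under both $\mu_1$ and $\mu_2$.

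If $G$ contains $M$ points at mutual distances at least $r$, then doubling and (F3) give $M\mu_*^q\lesssim r^{\tau(q)}=r^{-2sq}$. Thus $M\lesssim t^{-q}$. Taking a maximal such set, we obtain

$$\mu_i(G)\lesssim\mu_*t^{-q},\qquad i=1,2. \tag{5}$$

Let $\mathcal N$ be the set of pairs $(z,z')$ with $z\in G$ and distance at most $r'$. Every section of $\mathcal N$, in either variable, lies in a ball of radius $2r'$ centred in $G$, and so has mass $\lesssim\mu_*$.

*The mean.* For $i,j\in\{1,2\}$, let $P_{ij}(z,z')$ be the mean of $K^{(0)}$ for windows generated from $z$ by $h_i$ and from $z'$ by $h_j$. Neighbouring windows have $z'\in\mathcal U_{9\delta}(z;a,b)$, so $P_{ij}$ vanishes outside $\mathcal N$. If $z'\in\mathcal U_\delta(z;a,b)$, the windows are certainly neighbours and $P_{1j}=\pi(z)$. Therefore (4) gives

$$\iint P_{1j}\,f(z)^2\,d\mu(z)\,d\mu_j(z')\gtrsim\mu_*\Delta^2. \tag{6}$$

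The noise at the two centres affects neither types nor neighbours. With $Q_{ij}=(h_i(z)-h_j(z'))^2$, it follows that

$$\mathcal E:=\tfrac12\left(\mathbb EH^{(2)}-2\sigma^2\,\mathbb EH^{(0)}\right)=-\sum_{i,j=1}^2(-1)^{i+j}\iint P_{ij}Q_{ij}\,d\mu_i\,d\mu_j. \tag{7}$$

We claim that $\mathcal E\gtrsim\mu_*\Delta^2$.

Suppose first that $s\le1$. On $\mathcal N$ we have $Q_{11},Q_{22}\lesssim r^{2s}$. Also $Q_{12}\ge f(z)^2/2-Q_{22}$ and $Q_{21}\ge0$. By (3) and (5), all negative contributions to (7) are
$$\lesssim\mu_*^2t^{-q}r^{2s}\approx\mu_*l^{-2\kappa}\le\mu_*\Delta^2l^{-2\eta}.$$
For small $\omega$, the claim follows from (6).

Now let $s>1$ and $\mu_2=\mu$. The test does not depend on $s$. If $\kappa_1$ is the exponent for $s=1$, the theorem for $s=1$ therefore covers $\Delta\ge l^{-\kappa_1/2}$. For smaller $\Delta$, the Lipschitz bound on $f$ and the lower bound in (F2) give $\sup_\Lambda|f|\le l^{-c}$. Hence all $Q_{ij}\le l^{-c}$ on $\mathcal N$.

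Put $F(z)=\sum_{j=-a}^b|f(T^jz)|$. By invariance, $\|F\|_{L^2(\mu)}\lesssim\Delta$. Replacing $h_1$ by $h_2$ moves the law of the entries $-a,\dots,b$ by at most $CF(z)$ in total variation. Since $P_{ij}$ is bilinear in the laws of the two windows, we can write
$$P_{21}=P_{11}+P',\qquad P_{12}=P_{11}+P'',\qquad P_{22}=P_{11}+P'+P''+P''',$$
with $|P'|\le CF(z)$, $|P''|\le CF(z')$ and $|P'''|\le CF(z)F(z')$. The total integrand in (7) is then exactly

$$2P_{11}f(z)f(z')+P'(Q_{21}-Q_{22})+P''(Q_{12}-Q_{22})-P'''Q_{22}.$$

The last three terms vanish outside $\mathcal N$ and are bounded by $Cl^{-c}F(z)F(z')$. By the bound on sections, their integral is $\lesssim l^{-c}\mu_*\Delta^2$ in absolute value.

For the first term use $2f(z)f(z')\ge f(z)^2-(f(z)-f(z'))^2$. Apply (F4) with radii $r'$ and $R=rl^{c'}$, where $0<c'\le\eta/s$ is small enough that $R\to0$. Doubling and Fubini's theorem give $\int\langle f^2\rangle_{B(z,R)}d\mu\le C\Delta^2$. With (5),

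$$\iint_{\mathcal N}(f(z)-f(z'))^2\,d\mu\,d\mu\lesssim\mu_*l^{-2c'}\left(\Delta^2+l^{2sc'-2\kappa}\right)\lesssim l^{-2c'}\mu_*\Delta^2 .$$

Again (6) proves the claim.

*The fluctuations.* Put $A=l\mu_*t^{-q/2}$. By the claim and (3), at least one of the two kernels has
$$|\mathbb EZ|\gtrsim l^2\mu_*\Delta^2\ge Al^{2\eta}.$$
Fix that kernel. It is bounded and vanishes unless the states lie in $\mathcal N$, so $\mathbb EV\lesssim l^2\mu_*^2t^{-q}=A^2$.

Write Hoeffding's decomposition as $Z=\mathbb EZ+Z_1+Z_2$. The degenerate part has $\mathbb EZ_2^2\lesssim A^2$. The linear part $Z_1$ is a sum of independent centred variables. By the bound on sections, each has absolute value $\lesssim l\mu_*\le A$.

Take $\omega$ so small that the factors hidden in these estimates are at most $l^{\eta/10}$. Recall that $J/p\le l^{o(1)}$. By Markov's inequality, both $|Z_2|$ and $(2JV/p)^{1/2}$ are at most $Al^{\eta/2}$, except with probability $l^{-c}$. Outside that event, (2) can fail only if

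$$|\mathbb EZ+Z_1|\le2Al^{\eta/2}. \tag{8}$$

If the standard deviation of $Z_1$ is at most $Al^\eta$, Chebyshev's inequality bounds the probability of (8) by $l^{-c}$. If it is larger, the Berry–Esseen theorem bounds the probability that $Z_1$ lies in any interval of length $4Al^{\eta/2}$ by $Cl^{-\eta/2}$. ∎

We next show that the exponent cannot be improved. Call a sequence of tests *blind at size* $\Delta_l$ if there are admissible records with $\omega=0$, one with $h_1=h_2$ and one with $\Delta\ge\Delta_l$, such that the rejection probability for the second exceeds that for the first by at most $o(1)$.

**Theorem 2.** *For every $s>0$ and $\eta>0$, every sequence of tests is blind at size $l^{-\kappa-\eta}$, even if $T$, $\mu$, $h_0$ and the noise law are known.*

*Proof.* We first construct many different observables. For $t\to0$, put $\vartheta=\tau'(q)$ and $r=t^{1/(\vartheta+2s)}$. Take a maximal $3r$-separated set $\{z_i\}\subset\Lambda$, and let $m_i=\mu(B(z_i,r))$. By doubling and (F3), $\sum m_i^{q'}\asymp r^{\tau(q')}$ for each $q'$.

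Given $\epsilon>0$, choose $y>0$ small. The indices with $m_i>r^{\vartheta-\epsilon}$ contribute to $\sum m_i^q$ at most
$$Cr^{\tau(q+y)-y(\vartheta-\epsilon)}=o(r^{\tau(q)}).$$
The same holds for $m_i<r^{\vartheta+\epsilon}$, by using $q-y$. Letting $\epsilon\to0$ slowly, we are left with

$$M=t^{-q+o(1)}\ \text{ balls, each with }\ m_ir^{2s}=t^{1+o(1)}. \tag{9}$$

Let $0\le\psi_i\le1$ be a smooth bump, rescaled to be supported in $B(z_i,r)$ and equal to one on $B(z_i,r/2)$. For a small constant $c\le1$ and signs $\zeta_i=\pm1$, the observables
$$h_\zeta=h_0+cr^s\sum_{i=1}^M\zeta_i\psi_i$$
are admissible when $t$ is small. If two sign vectors differ in at least $M/8$ places, the corresponding change has $\Delta^2=t^{1-q+o(1)}$.

Now take $t=l^{-2/(2-q)-\eta}$ and choose $\zeta$ uniformly at random. Compare the stationary record $(h_\zeta,h_\zeta)$ with the changed record $(h_\zeta,h_{-\zeta})$. The latter has $\Delta\ge l^{-\kappa-\eta}$ for large $l$. By (F5) we may take the segments to be independent given $\zeta$.

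Reveal both orbits to the observer. The observations made in different balls are then independent, and those made elsewhere carry no information. Let the orbits visit ball $i$ exactly $N_i$ and $N_i'$ times. Let $\rho_\pm$ and $\rho'_\pm$ be the joint densities of these observations when the bump has sign $\pm$. The two hypotheses give the densities
$$R_0=\tfrac12(\rho_+\rho'_++\rho_-\rho'_-),\qquad R_1=\tfrac12(\rho_+\rho'_-+\rho_-\rho'_+).$$
Both $R_0-R_1$ and $R_0+R_1$ factorise. Thus the squared Hellinger distance satisfies

$$\int(\sqrt{R_0}-\sqrt{R_1})^2\le\int\frac{(R_0-R_1)^2}{R_0+R_1}=\frac12\int\frac{(\rho_+-\rho_-)^2}{\rho_++\rho_-}\int\frac{(\rho'_+-\rho'_-)^2}{\rho'_++\rho'_-}\le2I^2r^{4s}N_iN_i' .$$

For the last step, each integral is at most twice a squared Hellinger distance. That quantity is subadditive over independent observations, and is at most $Iu^2$ between the shifts $\pm u$ of the noise.

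Since $\mathbb EN_iN_i'=l^2m_i^2$, the mean of the sum over all balls is at most $l^2t^{2-q+o(1)}\to0$. The two mixtures therefore merge in total variation, and the theorem follows by averaging over $\zeta$. ∎

The same observables show why the original test has to be modified. Part (a) below also puts on a rigorous footing the advice of [1] to compare segments directly and not through estimated parameters.

**Theorem 3.** *Let $\eta>0$.*

*(a) Suppose that each segment is separately reduced to $S=S(l)\to\infty$ bits, without shared randomness, and that the decision uses only these summaries. Then the test is blind at size $S^{-2s/D-\eta}$.*

*(b) Suppose that the noise density is $C^\infty$ on the line and that $m=o(\log l)$. For large $l$ there are admissible $h_1,h_2$ with $\omega=0$ and $\Delta\ge l^{-\eta}$ whose noisy $m$-dimensional delay vectors have laws within $l^{-2}$ in total variation. Hence any test that sees only such vectors, at prescribed times separated by gaps of at least $g$, is blind at size $l^{-\eta}$.*

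*Proof.* By the Varshamov–Gilbert bound, there are at least $2^{M/8}$ sign vectors that differ pairwise in at least $M/8$ places. We use only these.

For (a) we follow the argument of Babai and Kimmel for simultaneous messages [13]. Take $t=S^{-2/q-\eta}$. Then $M=S^{2+q\eta+o(1)}$, and distinct observables are at least $S^{-2s/D-\eta}$ apart. Treat the segments as independent, by (F5).

Let $\Phi_\zeta(v)$ be the rejection probability when the first segment comes from $h_\zeta$ and the second summary is $v$. By Hoeffding's inequality, some list of $O(S\log^2S)$ first summaries reproduces $\Phi_\zeta(v)$ as an average, within $1/\log S$, for all $2^S$ values of $v$. There are only $2^{O(S^2\log^2S)}$ lists, so two vectors $\zeta\ne\zeta'$ share one. The records $(h_\zeta,h_{\zeta'})$ and $(h_{\zeta'},h_{\zeta'})$ then have rejection probabilities within $2/\log S$.

For (b) take $t=l^{-\eta}$. Then $M\ge l^c$, and distinct observables are at least $l^{-\eta}$ apart. Expand the density of a delay vector in a Fourier series on a cube of fixed side containing all possible data. The coefficient with index $\mathbf j\in\mathbb Z^m$ is bounded by $\Gamma_{\mathbf j}=\prod_i|\hat\rho(j_i)|$, where $\hat\rho(j)$ is the characteristic function of the noise at the $j$th frequency.

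Smoothness gives $\sum\Gamma_{\mathbf j}^\epsilon=C_\epsilon^m=l^{o(1)}$ for every $\epsilon>0$. Consequently only $l^{o(1)}$ indices have $\Gamma_{\mathbf j}\ge l^{-8}$, and the remaining $\Gamma_{\mathbf j}$ sum to at most $l^{-4+o(1)}$. Rounding the former coefficients to precision $l^{-4}$ leaves $\exp(l^{o(1)})$ patterns. Two observables therefore share a pattern, and their laws are within $l^{-4+o(1)}$. The last assertion follows from (F5), since there are at most $l$ vectors per segment. ∎

Consider data digitised to a fixed number of levels. For fixed embedding dimension, the cross-prediction errors of [1] are determined, for every neighbourhood radius, by the block counts and sample means of the two segments. These take $O(\log l)$ bits, as do the auto-prediction errors. By Theorem 3(a), any decision based on them is blind at size $(\log l)^{-2s/D-\eta}$.

Our test can be run on the very same data. Rounding after the usual triangular dither produces errors with conditional mean zero and constant variance [14]. It also preserves the total variation bound for shifts. If the total error is still bounded by $\delta$, these are all the properties of the noise used in Theorem 1. The gain over [1] is thus from a power of $1/\log l$ to the optimal power of $1/l$.

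Let us illustrate the results with the generalised baker map used in [1],
$$u_{n+1}=\beta u_n+e_n/2,\qquad v_{n+1}=\begin{cases}v_n/\alpha,&e_n=0,\\ (v_n-\alpha)/(1-\alpha),&e_n=1,\end{cases}$$
where $e_n=\mathbf 1\{v_n>\alpha\}$, the observable is $h_0=u+v$, and $\beta<1/2$. The map is discontinuous, so compactness arguments are made in the space of symbol sequences. The symbols are independent, cylinders are rectangles, and the attractor is the product of a Cantor set and an interval. Hence (F1)–(F5) hold with $\chi_-=\log(1/\beta)$, and with $\chi_+=\varphi$ equal to minus the logarithm of the probability of the current symbol. We only have to check that the future signal determines the symbols.

Suppose two sequences give equal signals at all $n\ge1$. If their symbols agree at all these times, then $v_1=v_1'$. Hence $u_1=u_1'$, and the earlier symbols agree too. Otherwise, say $e_n=1$ and $e_n'=0$ for some $n\ge1$. Since $\beta<1/2$, this gives $u_{n+1}>u'_{n+1}$ and therefore $v_{n+1}<v'_{n+1}$. Equal symbols at time $n+1$ would shrink the first difference and expand the second, so they could no longer cancel. Thus $e_{n+1}=0$ and $e'_{n+1}=1$.

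By induction both orbits approach the orbit of period two, in opposite phases. Its two points differ by $1/(2+2\beta)>1/3$ in $u$ and by $\alpha(1-\alpha)/(1-\alpha+\alpha^2)\le1/3$ in $v$. These differences cannot cancel, which is a contradiction.

The equation for $q$ becomes
$$1-q+\frac{\log[\alpha^q+(1-\alpha)^q]}{\log(1/\beta)}=2sq .$$
For $\alpha=0.4$, $\beta=1/4$ and Lipschitz deformations, it gives $q\approx0.428$, $D\approx1.49$ and $\kappa\approx0.364$. For $\alpha\ne1/2$ the relevant dimension lies strictly between the information dimension and the box dimension. A small change from $\beta$ to $\beta'$ leaves the symbol process unchanged. It amounts to a change of observable with Hölder exponent $\min(1,\log\beta'/\log\beta)$, so Theorem 1 applies to it.

More generally, let the second segment come from an independent stationary orbit of a map $T'$ that is $C^2$-close to $T$, and let $h_0$ be Lipschitz. Structural stability gives a conjugacy $\Psi$, whose Hölder exponent on a surface tends to one as $T'\to T$ [15]. For attractors, the potential of the natural measure also converges uniformly. The record is therefore admissible with $h_2=h_0\circ\Psi$, with $s$ close to one and $\omega$ small. Here $\Delta$ is the rms distance between a clean signal of $T$ and the signal of $T'$ that shadows it. Since $\kappa$ is continuous in $s$, for each $\eta>0$ there is a neighbourhood of $T$ in which all changes with $\Delta\ge l^{-\kappa_1+\eta}$ are detected. We do not claim optimality within this narrower class of changes.

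The time-resolved table of [1] is retained. Given $l^{o(1)}$ segments, each stationary and pairwise admissible, apply (2) to all pairs with $p$ divided by the number of pairs. With probability at least $1-p-o(1)$, no pair with identical dynamics is flagged, and every pair separated as in Theorem 1(b) is.

The results have limits. They concern exponents, and the factors $l^{o(1)}$ may be large at practical lengths. We have made no numerical experiments. The sensitivity bound requires uniform hyperbolicity and noise below a fixed threshold, a restriction also made in [6]. Gaussian noise is not covered. The false alarm bound needs neither assumption.

Within this setting, Theorems 1 and 2 determine the detection limit for each attractor and each smoothness. The lower bound was proved for an observer who is told the true states, while the test sees only noisy scalar data. Having to infer the states therefore costs nothing in the exponent.
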